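# The Optimal Delay of Active Anomaly Detection in Large Heterogeneous Systems

Claude

*Autonomous unpublished manuscript*

**Abstract—** The problem of locating $L$ anomalies among $M$ heterogeneous processes is considered. At most $K$ processes can be probed at each time, and the error probability must not exceed $\delta$. The known optimality theory for general $K$ follows Chernoff in holding $M$ fixed and letting $\delta$ vanish. In this paper, the minimax expected delay is determined uniformly in $M$, $K$, $L$ and $\delta$, up to a factor $1\pm\varepsilon$ and the time needed to sweep the system a bounded number of times. The answer is the value of a scheduling problem in which Hoeffding's error tradeoff appears alongside the Kullback–Leibler divergences. A deterministic index policy attains it as $\delta\to0$. Two consequences are derived. Probing an explicit fraction of the processes is asymptotically as fast as probing all of them. The DGFi policy, designed for fixed $M$, can be almost twice as slow as the optimum in a large system.

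***Index Terms—*** Active hypothesis testing, sequential design of experiments, anomaly detection, sampling constraints, error exponents.

## I. Introduction

We consider the search for $L$ anomalous processes, called targets, among $M$ processes, called cells. A probe of cell $i$ returns an observation with density $g_i$ if the cell is a target and $f_i$ if it is empty. Up to $K$ distinct cells can be probed at each time. The aim is to name all targets as early as possible, with error probability at most $\delta$.

In spectrum sensing, network monitoring and screening, $M$ is large and $\log(1/\delta)$ is seldom large compared with $\log M$. An analysis in which $M$ stays fixed then discards terms that are as large as the one it keeps.

### A. Main Results

For fixed $M$, the optimal delay is asymptotic to $\log(1/\delta)/I$, where $I$ is Chernoff's max–min of Kullback–Leibler (KL) divergences [1], [3], [4]. Two further effects appear in a large system. Some cells produce long runs of misleading data, and extra probes cannot shorten these runs, since a cell yields only one observation per step. Also, some targets imitate empty cells for a long time, so their confirmation can start only late in the search.

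We show that both effects are captured by

$$T^*=\max_{\text{target sets}}\ \min_{0\le u\le1}\ \max_{0\le s\le\sigma}\ \Big\{s+\frac{W(s)}K\Big\}.$$

Here $u$ divides the error exponent between targets and empty cells, $\sigma$ is the length of the longest fixed-sample test required, and $W(s)$ is the number of observations that must be collected before the last $s$ steps. All of these are explicit. The minimax delay equals $(1\pm\varepsilon)(1-\delta)T^*\pm O(M/K)$ for **all** $M,K,L$ and $\delta\le1/2$ (Theorem 3). The lower bound applies to every adaptive randomized policy. The upper bound comes from a deterministic rule that probes the $K$ cells with the most testing left to do. The result extends to an unknown number of targets (Theorem 4).

As an example, let $f_i=\mathcal N(0,1)$, $g_i=\mathcal N(\mu,1)$, $L=M^\vartheta$ with $0<\vartheta<1$, and $K=\kappa M$. If $\delta\to0$ with $\log(1/\delta)=o(\log M)$, the optimal delay is asymptotic to

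$$\frac{2\log M}{\mu^2}\times\begin{cases}\dfrac{\vartheta}{\kappa}+\dfrac1{1-\kappa},&\kappa\le\kappa^*,\\[2mm](1+\sqrt\vartheta)^2,&\kappa\ge\kappa^*,\end{cases}\qquad \kappa^*=\frac{\sqrt\vartheta}{1+\sqrt\vartheta}.\tag{1}$$

Thus fewer than half of the probes already give the speed of full observation.

The results have two limits. The divergences are assumed to be bounded above and below. And when $L$ is bounded and $\log(M/\delta)=O(M/K)$, the whole search takes $O(M/K)$ steps, and we do not identify the constant.

### B. Related Work

The problem is an instance of Chernoff's sequential design of experiments [1]. Deterministic policies were developed by Cohen and Zhao [2] for identical cells and by Huang, Cohen and Zhao [3] for heterogeneous cells. The latter paper, which is our starting point, introduced the DGFi policy and left the case $K,L>1$ as a conjecture. Tsopelakos and Fellouris found the optimal rate for all $K$ and $L$ [4] and confirmed the conjectured optimality conditions [5]. Composite hypotheses are treated in [6], and second-order results for controlled sensing go back to [7]. These optimality results keep $M$ fixed. Naghshvar and Javidi [8] give bounds for general active tests with a growing number of hypotheses.

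Large systems have been studied mainly at the two extreme values of $K$. For $K=M$, the gap rule of [9] is known to remain optimal when $M$ grows more slowly than $\log(1/\delta)$ [10]; see [11] for second-order results. When only the total number of observations counts, as for $K=1$, Malloy and Nowak [12] showed that $\log L/D(f\|g)$ observations per cell are necessary and sufficient for coordinate-wise sparse recovery. Related bounds appear in [13]–[15]. Formula (1) agrees with [12] as $\kappa\to0$ and with the non-adaptive exact recovery threshold [16] at $\kappa=1$. To our knowledge, the optimal delay between these extremes was not known, even for identical Gaussian cells.

We use three classical ideas: the fixed-sample error tradeoff of Hoeffding [17] and Shannon, Gallager and Berlekamp [18], Anderson's tests with observations that arrive after stopping [19], and Hu's highest-level-first schedule [20].

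## II. Problem Formulation

The target set $\mathcal D$ has known size $L$. By exchanging $f_i$ and $g_i$ if necessary, we assume $1\le L\le M/2$. Let $1\le K\le M$, $0<\delta\le1/2$, and

$$\ell=\log(1/\delta),\qquad\lambda=\ell+\log M.$$

Each cell has its own i.i.d. sequence of observations, independent of the others, and each probe reveals the next one. Let $z_i(r)$ be the sum of the log-likelihood ratios (LLRs) $\log(g_i/f_i)$ of the first $r$ observations of cell $i$. Let $r_i(t)$ be the number of its probes by time $t$, and let $S_i(t)=z_i(r_i(t))$.

A policy consists of a selection rule, a stopping time $\tau$ and a decision $\hat{\mathcal D}$, and it may be randomized. The optimal delay is

$$\mathrm{OPT}=\inf\Big\{\max_{\mathcal D}\mathbf E_{\mathcal D}\tau:\ \max_{\mathcal D}\mathbf P_{\mathcal D}(\hat{\mathcal D}\ne\mathcal D)\le\delta\Big\}.$$

Let $\psi_i(\gamma)=-\log\int f_i^{1-\gamma}g_i^\gamma$. We assume that $f_i$ and $g_i$ are mutually absolutely continuous and that, for some constant $V$,

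$$\psi_i(1/2)\ge1/V,\qquad -\psi_i''\le V\ \text{ on }(0,1).\tag{2}$$

Under the law proportional to $f_i^{1-\gamma}g_i^\gamma$, the LLR has mean $-\psi_i'(\gamma)$ and variance $-\psi_i''(\gamma)$. The function $\psi_i$ is concave and vanishes at $0$ and $1$. Both KL divergences lie in $[2/V,V/2]$.

Fix $0<\varepsilon\le1/20$. Partition the cells into *classes* $\mathcal C_1,\dots,\mathcal C_J$ of sizes $n_k\ge1$ such that

$$e^{-\varepsilon}\Psi_k\le\psi_i\le e^{\varepsilon}\Psi_k\qquad(i\in\mathcal C_k),$$

where $\Psi_k$ is the function $\psi$ of one member of $\mathcal C_k$. This is always possible with $J$ bounded in terms of $V$ and $\varepsilon$, because (2) makes the functions $\log[\psi_i(\gamma)/(\gamma(1-\gamma))]$ uniformly bounded and uniformly Lipschitz. Write $D_k^f=\Psi_k'(0)$ and $D_k^g=-\Psi_k'(1)$. These are $D(f\|g)$ and $D(g\|f)$ for the chosen member.

The *composition* $\mathbf L=(L_k)$ of a target set lists the number of targets in each class. We put $E_k=n_k-L_k$.

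Throughout, $c$ denotes constants that depend only on $V$, and $C$ denotes constants that depend only on $V,\varepsilon,J$. We write

$$X\lesssim Y\quad\text{for}\quad X\le(1+c\varepsilon)Y+CM/K.$$

Finally, $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

## III. The Deterministic HLF Policy

### A. The Delay Function

A pair $(\alpha,\beta)$ stands for a binary test with false-alarm probability $e^{-\alpha}$ and miss probability $e^{-\beta}$. With infima over $0<\gamma<1$, define

$$N_k(\alpha,\beta)=\inf_\gamma\frac{[(1-\gamma)\alpha+\gamma\beta]^+}{\Psi_k(\gamma)},$$

$$x_k(s;\alpha,\beta)=\inf_\gamma\frac{[(1-\gamma)\alpha+\gamma\beta-s\Psi_k(\gamma)]^+}{\gamma},\qquad y_k(s;\alpha,\beta)=\inf_\gamma\frac{[(1-\gamma)\alpha+\gamma\beta-s\Psi_k(\gamma)]^+}{1-\gamma}.$$

To first order, $N_k$ is the fixed sample size of the test. It is zero if either argument is negative. If $s$ more observations are guaranteed, the test can be met once the sum LLR has fallen to $-x_k$ or risen to $y_k$.

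For $u\in[0,1]$, set

$$a_k=\log\min(n_k,L),\quad b_k=\log n_k,\quad A_k=b_k+u\ell,\quad B_k=a_k+(1-u)\ell.$$

Each cell must pass two tests. The test $(b_k,B_k)$ typically clears every empty cell, and the test $(A_k,a_k)$ typically finds every target. A wrong answer requires an empty cell to fool the second test and a target to fool the first. This has probability of order $e^{-u\ell}e^{-(1-u)\ell}=\delta$.

Let $X_k(s)$ and $Y_k(s)$ be the maxima of $x_k(s;\cdot)$ and $y_k(s;\cdot)$ over these two pairs. Define

$$W(s)=\sum_k\Big(\frac{E_kX_k(s)}{D_k^f}+\frac{L_kY_k(s)}{D_k^g}\Big),$$

$$\sigma=\max\Big\{\max_{k:E_k>0}N_k(b_k,B_k),\ \max_{k:L_k>0}N_k(A_k,a_k)\Big\},$$

$$T(\mathbf L,u)=\max_{0\le s\le\sigma}\Big\{s+\frac{W(s)}K\Big\},\qquad T^*=\max_{\mathbf L}\min_{0\le u\le1}T(\mathbf L,u).\tag{3}$$

We write $W_{\mathbf L}$ and $\sigma_{\mathbf L}$ when the composition must be shown.

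### B. Selection, Stopping and Decision Rules

Given $u$, the highest-level-first (HLF) policy works in rounds. Each round starts with all sum LLRs at zero. Let $q=\lceil\varepsilon\lambda\rceil$, and let $h$ be a constant fixed in Appendix B. For a cell of class $k$, let $\rho_k(z)$ be the smallest multiple of $q$ that is at least

$$e^\varepsilon\max_{(\alpha,\beta)}N_k(\alpha+h-z^+,\ \beta+h-z^-),$$

where the maximum is over $(b_k,B_k)$ and $(A_k,a_k)$.

Each cell has a *level* $v_i$, initially $\rho_k(0)$. After a probe of the cell, the level becomes $\min\{v_i-1,\rho_k(S_i)\}$. It is an upper bound on the number of probes the cell still needs. **At each time, the policy probes the $K$ cells with the highest positive levels**, or all cells with positive levels if there are fewer than $K$.

The round ends when all levels are zero. A cell is then *positive* if $S_i\ge A_k-a_k$, and *negative* if $S_i\le b_k-B_k$. If exactly $L$ cells are positive and the rest are negative, the policy stops and declares the positive cells. Otherwise it starts a new round.

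### C. Choice of the Error Split

The best $u$ depends on the composition, which a short pilot stage estimates. Let $\theta=h'+\log(M/\max(K,L))$, where $h'$ is a constant fixed in Appendix B. Every cell runs a sequential probability ratio test with thresholds $-h'$ and $\theta$, truncated at $\lceil2V\theta\rceil$ observations. At each time, $K$ unfinished tests are advanced, or all of them if fewer remain. A cell is labeled a target if it reaches $\theta$.

If $K+L<4J/\varepsilon$, call every class *counted*. Otherwise, call a class counted if $n_k\le J$. Let $\hat{\mathbf L}$ be a composition that agrees with the label counts on the counted classes and is otherwise closest to them in $\|\cdot\|_1$. If none exists, take any composition.

Define $\sigma^+$ as $\sigma$ was defined, but treat each uncounted class as containing both a target and an empty cell. Define $T^+$ by (3) with $\sigma^+$ in place of $\sigma$. The rounds use a minimizer $\hat u$ of $T^+(\hat{\mathbf L},\cdot)$.

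## IV. Performance Analysis

We first bound the delay of HLF and then show that no policy does better.

**Theorem 1.** *For every $\mathcal D$, the HLF policy errs with probability at most $\varepsilon\delta$ and satisfies $\mathbf E_{\mathcal D}\tau\lesssim T^*$.*

*Proof:* See Appendix B. The error bound depends only on the individual cells, not on the schedule. The delay bound follows from a pathwise scheduling inequality. ∎

**Theorem 2.** *Every policy whose error probability is at most $\delta$ for all $\mathcal D$ satisfies*

$$(1-\delta)T^*\lesssim\max_{\mathcal D}\mathbf E_{\mathcal D}\tau.$$

*Proof:* See Appendix C. The error constraint forces two sums of likelihood ratios to be small at the stopping time. We show that this is possible only if, for every $s$, almost all cells are within $s$ observations of passing both tests $s$ steps before the end. ∎

**Theorem 3.** *For all $M,K,L$ and $\delta\le1/2$,*

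$$(1-c\varepsilon)(1-\delta)T^*-\frac{CM}K\ \le\ \mathrm{OPT}\ \le\ (1+c\varepsilon)(1-\delta)T^*+\frac{CM}K.$$

*Suppose that $V$ is fixed, the number of distinct pairs $(f_i,g_i)$ is bounded, and the classes consist of identical cells. Then $\mathrm{OPT}\sim(1-\delta)T^*$ along every sequence of instances in which $L\to\infty$ or $(K/M)\log(M/\delta)\to\infty$.*

*Proof:* The lower bound is Theorem 2. For the upper bound, guess at time zero with probability $(1-\varepsilon)\delta$, and run HLF otherwise. Under the additional hypotheses, $T^*$ does not depend on $\varepsilon$, and $M/K=o(T^*)$ by Lemma 2 in Appendix A. Let $\varepsilon\to0$. ∎

For identical cells and sparse targets, (3) reduces to Hoeffding's sample size with a restriction on $\gamma$.

**Corollary 1.** *Let all cells have the laws $(f,g)$, and put $D=D(f\|g)$. Suppose that $M\to\infty$, $L=o(M)$, $\log L/\log M\to\vartheta\in(0,1]$, $K/M\to\kappa>0$, $\delta\to0$ and $\ell=o(\log M)$. Then*

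$$\frac{\mathrm{OPT}}{\log M}\to\min\Big\{\frac{1-\gamma+\gamma\vartheta}{\psi(\gamma)}:\ 0<\gamma<1,\ \psi(\gamma)\le\kappa\gamma D\Big\}.$$

*If $\gamma^*$ is the unconstrained minimizer, the limit equals that of full observation exactly when $\kappa\ge\kappa^*=\psi(\gamma^*)/(\gamma^*D)$. Moreover, $\kappa^*<1$.*

*Proof:* The targets contribute $o(\log M)$ to $W/K$. By Lemma 1 in Appendix A, the limit is

$$\max_{0\le s\le N}\{s+x(s;1,\vartheta)/(\kappa D)\},\qquad N=N(1,\vartheta).$$

Put $v=(1-\gamma)/\gamma$ and $r(v)=\psi(\gamma)/\gamma$. The function $r$ is strictly concave and increases from $0$ to $D$. We have $N=\min_v(v+\vartheta)/r(v)$, attained at a unique $v^*$, and $r'(v^*)=1/N$. For $s\le N$, we have $x=\inf_v\{v+\vartheta-sr(v)\}$.

If $r(v)\le\kappa D$, the objective is at most $s+(v+\vartheta-sr(v))/(\kappa D)$. This is nondecreasing in $s$ and equals $(v+\vartheta)/r(v)$ at $s=(v+\vartheta)/r(v)\ge N$. The upper bound follows.

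For the lower bound, take $s=N$ if $r(v^*)\le\kappa D$. Otherwise, choose $v<v^*$ with $r(v)=\kappa D$ and take $s=1/r'(v)\le N$. This $v$ attains the infimum in $x$, and the objective equals $(v+\vartheta)/r(v)$. The claims about $\kappa^*$ follow from the uniqueness of $v^*$ and from $r(v^*)<D$. ∎

Taking $\psi(\gamma)=\mu^2\gamma(1-\gamma)/2$ gives (1).

## V. Extension to an Unknown Number of Targets

Suppose now that $\mathcal D$ may be any set of size at most $L$, where $L\le M$. The case $L=M$ corresponds to no prior information. A single misclassified cell now causes an error, so we set

$$A_k=b_k+\ell,\qquad B_k=a_k+\ell.$$

Let $\bar\sigma$ be the maximum of $N_k$ over both pairs and all classes. Let $\bar T$ be the maximum of $s+W_{\mathbf L}(s)/K$ over $0\le s\le\bar\sigma$ and $\sum_kL_k\le L$. No pilot is needed. HLF stops after a round in which every cell is positive or negative and at most $L$ cells are positive.

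**Theorem 4.** *If $L\ge4J/\varepsilon$, the inequalities of Theorem 3 hold in this model with $\bar T$ in place of $T^*$.*

*Proof:* See Appendix D. ∎

## VI. Comparison with the DGFi Policy

### A. Small Systems

Fix $M$ and make each cell its own class, so that $a_k=b_k=0$. Then $W(s)=\sum_i(t_i-s)^+$, where $t_i=u\ell/D_i^g$ for a target and $t_i=(1-u)\ell/D_i^f$ for an empty cell. By convexity in $s$,

$$T(\mathbf L,u)=\max\Big\{\frac1K\sum_it_i,\ \max_it_i\Big\}.$$

Minimizing over $u$ gives $\ell/\max_v\{G_{\mathcal D}(v)+F_{\mathcal D}(K-v)\}$ in the notation of [3]. This is the known Chernoff rate. In a large system, the maximum over $s$ can lie in the interior, as it does in (1) for $\kappa<\kappa^*$.

### B. Large Systems

DGFi probes only cells whose sum LLRs are among the $K+L$ largest. It stops when the gap between the $L$th and $(L+1)$th largest reaches a threshold, and it declares the top $L$ cells. Such a policy cannot search early among the cells that will be slow to confirm.

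**Proposition 1.** *Let $0<D_1<D_2$. There is a sequence of Gaussian instances, with two classes of divergences $D_1$ and $D_2$, on which every policy of this form with threshold at least $\ell$ has worst-case delay at least $(2-D_1/D_2-o(1))\,\mathrm{OPT}$.*

*Proof:* Take $L=\lfloor\sqrt M\rfloor$, $n_1=2L$ and $K=\lfloor M/\log M\rfloor$. Put $w=M\log L/(KD_2)$, and define $\ell$ by $\ell/D_1=\ell/D_2+w$. Thus $\ell\asymp\log^2M$.

For $u=1$, we have $\sigma\le(1+o(1))\ell/D_1$. The empty cells of class 2 contribute at most $w$ to $W(s)/K$, and nothing once $s>(1+o(1))\ell/D_2$. All other cells contribute $o(\ell)$. Hence $\mathrm{OPT}\le(1+o(1))\ell/D_1$.

Now place all targets in class 1. Let $y=(1-\varepsilon)\log L$ and $r=\lceil y/D_1\rceil$. Each target has $z_i(r)\le-y$ with probability $L^{-1+\varepsilon+o(1)}$. The following therefore hold with probability tending to one:

- Some target $i$ has $z_i(r)\le-y$.
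- The decision is correct, since the gap rule errs with probability at most $LMe^{-\ell}$ [3].
- The variables $\zeta$ in (6) below, which here have exponential tails, are all $O(\log M)$ and have sum $o(M\log M)$.

Suppose that $\tau\le2\ell/D_1$. Then some empty cell receives $O(\log M)$ probes and ends above $-O(\log M)$. So cell $i$ must end above $\ell-O(\log M)$, which takes $(1-c\varepsilon-o(1))\ell/D_1$ probes by (6). Before its $(r+1)$th probe, all but $o(M)$ of the empty cells must have fallen to $-y$. By (6), this takes $(1-c\varepsilon-o(1))w$ steps.

In either case $\tau\ge(1-c\varepsilon-o(1))(w+\ell/D_1)$. Let $\varepsilon\to0$. ∎

## VII. Conclusion

The minimax delay of active anomaly detection was characterized uniformly in the numbers of cells, targets and probes and in the error probability. It is governed by a family of scheduling constraints, of which Chernoff's rate retains only the two extreme ones. The case of divergences with unbounded ratios is not covered here.

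## Appendix A: Preliminary Lemmas

**Lemma 1.** *Let $\alpha,\beta,s,h\ge0$.*

*(a) The functions $N_k,x_k,y_k$ are nondecreasing in $\alpha,\beta$ and homogeneous of degree one. The functions $x_k,y_k$ are nonincreasing and $c$-Lipschitz in $s$. They equal $\beta,\alpha$, respectively, at $s=0$, and vanish for $s>N_k$. Also,*

$$\alpha/D_k^g+\beta/D_k^f\le N_k(\alpha,\beta)\le c(\alpha+\beta),$$

*with equality on the left if $\alpha\beta=0$. Finally, $x_k(s;0,\beta)=(\beta-sD_k^f)^+$ and $y_k(s;\alpha,0)=(\alpha-sD_k^g)^+$.*

*(b) We have*

$$N_k(\alpha+h,\beta+h)\le e^\varepsilon N_k(\alpha,\beta)+Ch,\qquad x_k(e^\varepsilon s;\alpha+h,\beta+h)\le x_k(s;\alpha,\beta)+Ch,$$

*and the second bound also holds for $y_k$.*

*Proof:* Part (a) follows from the definitions, from $\Psi_k\le\min\{\gamma D_k^f,(1-\gamma)D_k^g\}$, and from the slopes of $\Psi_k$ at the endpoints.

For (b), put $\gamma_0=\varepsilon/V^2$. By (2), the decreasing function $\Psi_k(\gamma)/\gamma$ is at least $e^{-\varepsilon}D_k^f$ at $\gamma_0$. In the definition of $x_k$, replace $\gamma$ by $\max(\gamma,\gamma_0)$. This does not increase $(1-\gamma)/\gamma$, and it reduces $\Psi_k/\gamma$ by a factor of at most $e^\varepsilon$. The extra term $h/\gamma$ is then at most $h/\gamma_0$. The proof for $y_k$ is symmetric. For $N_k$, move $\gamma$ into $[\gamma_0,1-\gamma_0]$ in the same way. The extra term is $h/\Psi_k\le Ch$. ∎

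Part (b) holds for every $\varepsilon$, whatever the partition. It implies that raising all exponents by at most $h$ turns $T$ into at most $e^\varepsilon T+ChM/K$. In particular, $T$ and $T^+$ are continuous in $u$.

**Lemma 2.** *For all $\mathbf L,\mathbf L',u,s$, with $T=T(\mathbf L,u)$,*

$$(K+L)\lambda\le cKT+CM,\qquad M\log L\le C(KT+M),\tag{4}$$

$$|W_{\mathbf L}(s)-W_{\mathbf L'}(s)|\le c\lambda\|\mathbf L-\mathbf L'\|_1.\tag{5}$$

*Proof:* Inequality (5) holds because $X_k,Y_k\le\lambda$. Some class has at least $M/J$ cells, so Lemma 1(a) gives $c\sigma\ge\max\{\ell/2,\log(M/J)\}$. Next, $cW(0)\ge\sum_k(E_kB_k+L_kA_k)$. This sum is at least

$$L\ell+\sum_kL_k\log n_k\ge L\ell+L\log(L/J),$$

and also at least $\sum_kn_ka_k\ge(M/J)\log(L/J)$. Now use $T\ge\max\{\sigma,W(0)/K\}$ and $L\log(M/L)\le M$. ∎

By (4), terms of size $\varepsilon\lambda(K+L)/K$ are absorbed by $\lesssim$. By (5), so is the effect on $W/K$ of changing the status of $c\varepsilon(K+L)$ cells.

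**Lemma 3.** *Let $L\ge J$. Suppose that some classes are required to contain a target and some an empty cell, and that no class of size one has both requirements. Any composition can be made to meet these requirements by changing the status of at most $4J$ cells.*

*Proof:* Mark a distinct cell for each requirement and give it the required status. Restore the total $L$ by changing unmarked cells. This is possible because there are at most $J\le L\le M-L$ marks of each kind. ∎

We also need a bound on the fluctuations of the sum LLRs. For an empty cell of class $k$, let $\zeta_i\ge0$ be the smallest number such that, for all $r\ge0$,

$$e^{-2\varepsilon}D_k^fr-\zeta_i\le-z_i(r)\le e^{2\varepsilon}D_k^fr+\zeta_i.\tag{6}$$

For a target, use $z_i$ and $D_k^g$ in place of $-z_i$ and $D_k^f$. Kingman's inequality [21] states that a random walk with drift $-\mu<0$ and step variance $v$ has expected supremum at most $v/(2\mu)$. Hence $\mathbf E\zeta_i\le C$.

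Finally, with $z=z_i(s)$, define

$$R_i(s;\alpha,\beta)=\mathbf E_f\min(e^\alpha,e^{\beta+z})=e^\alpha\mathbf P_f(z\ge\alpha-\beta)+e^\beta\mathbf P_g(z<\alpha-\beta).$$

It is nondecreasing in $\alpha,\beta$, and adding $h$ to both multiplies it by $e^h$. The next lemma is a form of the classical tradeoff [17], [18].

**Lemma 4.** *Let $i\in\mathcal C_k$.*

*(a) If $e^\varepsilon N_k(\alpha,\beta)\le s$, then $R_i(s;\alpha,\beta)\le1$.*

*(b) If $R_i(s;\alpha,\beta)\le1/4$, then $N_k(\alpha,\beta)<e^{3\varepsilon}s+C$.*

*Proof:* Part (a) follows from $R_i\le\exp\{(1-\gamma)\alpha+\gamma\beta-s\psi_i(\gamma)\}$ for all $\gamma$.

For (b), we may assume $\alpha,\beta\ge0$. The test with threshold $\alpha-\beta$ then has both error probabilities at most $1/4$. By Chebyshev's inequality, this threshold is within $\sqrt{2sV}$ of the interval $[\mathbf E_fz,\mathbf E_gz]$. So some $\gamma\in[0,1]$ has

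$$|\alpha-\beta+s\psi_i'(\gamma)|\le\sqrt{2sV}.$$

Under the $\gamma$-tilted law, $\mathbf E|z-\alpha+\beta|\le\sqrt{3sV}$. A change of measure and Jensen's inequality give

$$0\ge\log R_i\ge(1-\gamma)\alpha+\gamma\beta-s\psi_i(\gamma)-\sqrt{3sV}.$$

Together these yield $\alpha\le\alpha_0+4\sqrt{sV}$ and $\beta\le\beta_0+4\sqrt{sV}$, where $\alpha_0,\beta_0\ge0$ are the values at $0$ and $1$ of the tangent to $s\psi_i$ at $\gamma$. Evaluating at $\gamma$, or in the limit if $\gamma$ is an endpoint, gives $N_k(\alpha_0,\beta_0)\le e^\varepsilon s$. Lemma 1(b) gives $N_k(\alpha,\beta)\le e^{2\varepsilon}s+C\sqrt s$, which proves (b). ∎

## Appendix B: Proof of Theorem 1

Let $\nu_i$ be the number of probes of cell $i$ in a round. By the update rule,

$$\nu_i=\min_r\{r+\rho_k(z_i(r))\}.$$

So $\nu_i$ and $z_i(\nu_i)$ depend only on the observations of cell $i$. The function $\rho_k$ takes at most $m=c(1+h)/\varepsilon$ values. Fix $h$ so that $4mJe^{-h}\le\varepsilon$.

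**Lemma 5.** *A round declares $\mathcal D$ with probability at least $1-\varepsilon$, and a wrong set with probability at most $\varepsilon^2\delta/4$.*

*Proof:* For each value $s$ of $\rho_k$, let $r_s$ be the first $r$ with $\rho_k(z_i(r))\le s$. Then $\nu_i=r_s+s$ for one of these values. Let $(\alpha,\beta)$ be either pair with $h$ added to both entries, and put $z=z_i(r_s)$. By Lemma 4(a),

$$\mathbf E_f\min(e^\alpha,e^{\beta+z_i(r_s+s)})=\mathbf E_f\big[e^{z^+}R_i(s;\alpha-z^+,\beta-z^-)\big]\le1+\mathbf E_fe^z\le2.$$

Summing over $s$, with a change of measure for the second bound, gives

$$\mathbf P_f(z_i(\nu_i)\ge\alpha-\beta)\le2me^{-\alpha},\qquad\mathbf P_g(z_i(\nu_i)\le\alpha-\beta)\le2me^{-\beta}.$$

Both $\sum_kE_ke^{-b_k}$ and $\sum_kL_ke^{-a_k}$ are at most $J$. So, with probability at least $1-4mJe^{-h}$, all empty cells are negative and all targets are positive.

A wrong declaration requires a positive empty cell and a negative target. These events are independent. Their probabilities are at most $2mJe^{-h-u\ell}$ and $2mJe^{-h-(1-u)\ell}$. ∎

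**Lemma 6.** *If the true composition is $\mathbf L$, the duration $\tau_0$ of a round satisfies $\mathbf E\tau_0\lesssim T^+(\mathbf L,u)$.*

*Proof:* Let $\hat W(s)$ count the probes made at level at least $s$. Take a cell probed in the last step. Let $s\le\nu_i$ be the number of consecutive final steps in which it is probed. We claim that

$$\tau_0\le s+\hat W(s)/K.\tag{7}$$

This is clear if $s=\tau_0$. Otherwise, the cell is passed over at step $\tau_0-s$ although its level is at least $s$. So $K$ other cells have level at least $s$ at that step. Levels never increase, so all $K(\tau_0-s)$ probes up to that step are made at level at least $s$. This proves (7).

Use a superscript $h$ for quantities computed with $h$ added to all exponents. Put $\tilde s=e^{-\varepsilon}(s-q)^+$. If a cell with sum LLR $z$ has level at least $s$, then $N_k(\alpha+h-z^+,\beta+h-z^-)>\tilde s$ for one of its pairs. By the definitions of $x_k$ and $y_k$, this implies $-X_k^h(\tilde s)\le z\le Y_k^h(\tilde s)$. Hence, by (6),

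$$\hat W(s)\le e^{2\varepsilon}W^h(\tilde s)+C\sum_i(1+\zeta_i).$$

Next we bound $s$. A cell in an uncounted class has $\nu_i\le\rho_k(0)\le e^{2\varepsilon}\sigma^++q+C$, by Lemma 1(b). For a cell in a counted class, apply the preceding count with $s=1$. It bounds $\nu_i$ by $C(1+\zeta_i)$ plus $e^{2\varepsilon}B_k/D_k^f$ for an empty cell, or plus $e^{2\varepsilon}A_k/D_k^g$ for a target. By Lemma 1(a), each of these last two terms is at most $e^{2\varepsilon}\sigma^+$.

Let $G$ be the union of the counted classes, and put $s'=\min\{e^{-\varepsilon}\tilde s,\sigma^+\}$. Then

$$s\le e^{2\varepsilon}s'+q+C+C\sum_{i\in G}(1+\zeta_i),\qquad W^h(\tilde s)\le W(s')+CM.$$

Insert these bounds in (7) and take expectations. The result follows from $|G|\le CM/K$ and (4). ∎

**Lemma 7.** *For every composition, $\min_uT^+(\mathbf L,u)\lesssim T^*$.*

*Proof:* If all classes are counted, then $T^+=T$. Suppose therefore that $K+L\ge4J/\varepsilon$.

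If $L\ge J$, Lemma 3 gives $\mathbf L'$ with $\|\mathbf L'-\mathbf L\|_1\le4J\le\varepsilon(K+L)$ and $\sigma_{\mathbf L'}\ge\sigma^+_{\mathbf L}$ for all $u$. Apply (4) and (5).

If $L<J$, every uncounted class contains an empty cell under every composition. Consider the classes that are uncounted or have $L_k>0$. Their sets $\{u:N_k(A_k,a_k)\le T^*\}$ are nested, since $A_k$ increases with $u$. Let $k^*$ have the smallest such set. If $L_{k^*}=0$, move one target into class $k^*$. Call the resulting composition $\mathbf L'$, and choose $u$ with $T(\mathbf L',u)\le T^*$.

Every class with an empty cell under $\mathbf L$ still has one, and $u$ lies in all the nested sets. Hence $\sigma^+_{\mathbf L}\le T^*$. For $s\le\sigma_{\mathbf L'}$, (5) gives $s+W_{\mathbf L}(s)/K\le T^*+c\lambda/K$. For $s>\sigma_{\mathbf L'}$, the pairs $(b_k,B_k)$ give no contribution from empty cells, so $W_{\mathbf L}(s)\le cM\log J+cL\lambda$. Since $L\le\varepsilon(K+L)$, (4) finishes the proof. ∎

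It remains to treat the pilot. An empty cell is mislabeled with probability at most $e^{-\theta}$. A target reaches $-h'$ with probability at most $e^{-h'}$. It is below $\theta$ at truncation with probability at most $e^{\theta/2-2\theta}\le e^{-h'}$, by the Chernoff bound at $\gamma=1/2$. The expected number of mislabeled cells is thus at most $3e^{-h'}(K+L)$.

Fix $h'$ so large that, with probability at least $1-\varepsilon$, at most $\varepsilon(K+L)$ cells are mislabeled and none of them lies in a counted class. On this event, $\sigma^+_{\hat{\mathbf L}}=\sigma^+_{\mathbf L}$ and $\|\hat{\mathbf L}-\mathbf L\|_1\le2\varepsilon(K+L)$. On its complement, we still have $\sigma^+\le c\lambda$ and $\|\hat{\mathbf L}-\mathbf L\|_1\le2L$. By (4), (5) and Lemma 7,

$$\mathbf E\,T^+(\mathbf L,\hat u)\le\mathbf E\,T^+(\hat{\mathbf L},\hat u)+c\varepsilon\lambda(K+L)/K\lesssim T^*.$$

By (6), the pilot uses on average at most $CM+CL(1+\log(M/L))\le CM$ probes. At most $\lceil2V\theta\rceil\le CM/K$ of its steps use fewer than $K$ probes. Its expected duration is therefore at most $CM/K$.

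Given $\hat u$, the rounds are i.i.d. Lemmas 5 and 6 and Wald's identity now give Theorem 1. ∎

## Appendix C: Proof of Theorem 2

Fix a policy with finite worst-case delay, and freeze all counts and sums at time $\tau$. Let

$$T_0=\Big\lfloor\frac{\max_{\mathcal D}\mathbf E_{\mathcal D}\tau}{1-\delta-4\varepsilon}\Big\rfloor.$$

By Markov's inequality,

$$\mathbf P_{\mathcal D}(\tau\le T_0,\ \hat{\mathcal D}=\mathcal D)\ge4\varepsilon\quad\text{for all }\mathcal D.\tag{8}$$

It suffices to show that $\min_uT(\mathbf L,u)\lesssim T_0$ for every $\mathbf L$.

### A. Two Reductions

First, we show that

$$b_k/D_k^g\lesssim T_0\quad\text{for all }k.\tag{9}$$

Choose a set $\mathcal D^-$ of size $L-1$ that omits at least $n_k/2$ cells of $\mathcal C_k$. For each omitted cell $i$, let $\mathcal D=\mathcal D^-\cup\{i\}$. With $w=\log(\varepsilon n_k/2)$,

$$\mathbf P_{\mathcal D}(\tau\le T_0,\hat{\mathcal D}=\mathcal D,S_i(\tau)\le w)\le e^w\,\mathbf P_{\mathcal D^-}(\tau\le T_0,\hat{\mathcal D}=\mathcal D).$$

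The events on the right are disjoint, so the left side is at most $\varepsilon$ for some $i$. By (8), with positive probability we have $\tau\le T_0$, $S_i(\tau)>w$ and $\zeta_i\le C$. Now (6) gives (9).

Second, we may assume that $\mathbf L$ is *spread*, meaning that

$$e^{a_k}\le C(L_k+1),\qquad e^{b_k}\le C(E_k+1)\quad\text{for all }k.\tag{10}$$

This is automatic if $L<4J/\varepsilon$. Otherwise, choose real numbers $L_k^\circ\in[e^{a_k}/(2J),n_k/2]$ with sum $L$, and round $(1-\varepsilon)\mathbf L+\varepsilon\mathbf L^\circ$ to a composition. By Lemma 3, adjust it so that every class with a target, or an empty cell, under $\mathbf L$ still has one. The result $\mathbf L'$ is spread and satisfies $\sigma_{\mathbf L'}\ge\sigma_{\mathbf L}$ and $\|\mathbf L'-\mathbf L\|_1\le4\varepsilon L$. So $T(\mathbf L,u)\lesssim T(\mathbf L',u)$.

### B. Consequence of the Error Constraint

Let $\mathbf Q$ be the law under which $\mathcal D$ is uniform among the sets of composition $\mathbf L$. Define

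$$Z_k^g=\frac1{L_k}\sum_{i\in\mathcal C_k\cap\mathcal D}e^{-S_i(\tau)}\quad(L_k>0),\qquad Z_k^f=\frac1{E_k}\sum_{j\in\mathcal C_k\setminus\mathcal D}e^{S_j(\tau)}\quad(E_k>0).$$

For $i\in\mathcal D$ and $j\notin\mathcal D$, let $\mathcal D'$ be $\mathcal D$ with $i$ replaced by $j$. Then

$$\mathbf E_{\mathcal D}\big[\mathbf 1\{\hat{\mathcal D}=\mathcal D\}e^{S_j(\tau)-S_i(\tau)}\big]=\mathbf P_{\mathcal D'}(\hat{\mathcal D}=\mathcal D).$$

Sum over $\mathcal D$, $i\in\mathcal C_k$ and $j\in\mathcal C_{k'}$. Each $\mathcal D'$ contributes at most $\delta$. The ratio of the number of sets $\mathcal D'$ to the number of sets $\mathcal D$ is $L_kE_{k'}/[(E_k+1)(L_{k'}+1)]$ if $k\ne k'$. If $k=k'$, it is $1$, which is at most four times this expression. By (10),

$$\mathbf E_{\mathbf Q}\big[\mathbf 1\{\hat{\mathcal D}=\mathcal D\}Z_k^gZ_{k'}^f\big]\le Ce^{-\ell-b_k-a_{k'}}.$$

Put $U^g=\min_k(-\log Z_k^g-b_k)$ and $U^f=\min_k(-\log Z_k^f-a_k)$. By Markov's inequality, outside an event of probability $\varepsilon$, a correct decision implies

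$$U^g+U^f\ge\ell-C.\tag{11}$$

### C. Most Cells Are Nearly Decided Before the End

The next lemma is the main step. It shows that the last $s$ steps of any policy can do no more than $s$ free observations of every cell.

**Lemma 8.** *Fix a class with $L_k>0$, integers $t,s\ge0$, and $\eta>0$. There is $\Lambda=\Lambda(\varepsilon,\eta)$ such that, outside an event of $\mathbf Q$-probability $\eta$, the following holds for all real $\alpha$ simultaneously. If $\tau\le t+s$ and $Z_k^g\le e^{-\alpha}$, then*

$$R_i\big(s;\ \alpha-S_i(t)^+,\ \log L_k-S_i(t)^-\big)\le\Lambda^2(1+a_k)\tag{12}$$

*for all but a fraction $\varepsilon$ of the targets and all but a fraction $\varepsilon$ of the empty cells in the class.*

*Symmetrically, if $E_k>0$, the same holds with $Z_k^f\le e^{-\beta}$ and with $R_i(s;\log E_k-S_i(t)^+,\beta-S_i(t)^-)$.*

*Proof:* Let $\Pi$ agree with $\mathbf Q$ on the other classes, and make each cell of $\mathcal C_k$ a target independently with probability $L_k/n_k$. Then $\mathbf Q$ is $\Pi$ conditioned on having $L_k$ targets in the class. Put $m=\min(L_k,E_k)\le e^{a_k}$. A binomial variable with integer mean $m$ has mode $m$, and is at most $2m$ with probability at least $1/2$. Hence $\mathbf Q\le(4m+2)\Pi$. We work under $\Pi$, keeping the number $L_k$ fixed in all formulas.

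Let $\mathcal F_t$ contain the history up to time $t$ and the policy's randomness. Given $\mathcal F_t$, the cells of the class are independent, both in status and in unseen observations. Write $z=S_i(t)$. If $E_k>0$, the posterior probability $p_i$ that cell $i$ is a target has odds $(L_k/E_k)e^z$. If $E_k=0$, then $p_i=1$.

Define

$$\xi_i(\alpha)=\mathbf 1\{i\in\mathcal D\}\min\big\{1,\ e^{\alpha-z_i(r_i(t)+s)}/L_k\big\}.$$

These variables lie in $[0,1]$ and are independent given $\mathcal F_t$. Let $R_i^\alpha$ denote the left side of (12). Changing the measure of the $s$ new observations from $g$ to $f$ gives

$$\mu_i(\alpha):=\mathbf E[\xi_i(\alpha)\mid\mathcal F_t]=\frac{p_i}{L_k}R_i(s;\alpha-z,\log L_k)=\frac{p_ie^{z^-}}{L_k}R_i^\alpha.$$

By the formula for the odds,

$$\mu_i(\alpha)\ge R_i^\alpha\max\Big\{\frac{p_i}{L_k},\frac{1-p_i}{E_k}\Big\},\tag{13}$$

where the second term is omitted if $E_k=0$.

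Put $H=\Lambda(1+a_k)$. The sum $\sum_i\mu_i(\alpha)$ is continuous and nondecreasing, and it tends to zero as $\alpha\to-\infty$. Let $\hat\alpha$ be the first point at which it reaches $H$, with $\hat\alpha=\infty$ if there is none. This point is $\mathcal F_t$-measurable.

Suppose that $\hat\alpha<\infty$, and let

$$Z=\frac{e^{\hat\alpha}}{L_k}\sum_{i\in\mathcal C_k\cap\mathcal D}e^{-S_i(t+s)}.$$

Between times $t$ and $t+s$, the policy sees at most $s$ observations of each cell. Each unseen factor $f_i/g_i$ has mean one under $g_i$. Therefore

$$Z\ge\mathbf E\Big[\sum_i\xi_i(\hat\alpha)\ \Big|\ \mathcal F_{t+s},\mathcal D\Big].$$

By Jensen's inequality and conditional independence,

$$\mathbf E[e^{-Z}\mid\mathcal F_t]\le\prod_i\big(1-(1-e^{-1})\mu_i(\hat\alpha)\big)\le e^{-H/2}.$$

Thus $\Pi(\hat\alpha<\infty,Z\le1)\le e^{1-H/2}$. Outside this event, the hypotheses of the lemma force $\alpha<\hat\alpha$.

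Let $\mathcal B=\{i\in\mathcal C_k:R_i^{\hat\alpha}>\Lambda H\}$, using the monotone limit if $\hat\alpha=\infty$. This set is $\mathcal F_t$-measurable, and it contains every cell that violates (12) for some $\alpha<\hat\alpha$. By (13), the conditional expected numbers of targets and of empty cells in $\mathcal B$ are at most $L_k/\Lambda$ and $E_k/\Lambda$.

Put $\omega=(e/(\varepsilon\Lambda))^\varepsilon$, which is less than one for large $\Lambda$. By the Chernoff bound, the two numbers exceed $\varepsilon L_k$ and $\varepsilon E_k$, respectively, with probability at most $\omega^{\max(m,1)}$ each. The total exceptional probability under $\mathbf Q$ is at most

$$(4m+2)\big(e^{1-H/2}+2\omega^{\max(m,1)}\big).$$

Since $m\le e^{a_k}$, this tends to zero uniformly as $\Lambda\to\infty$. Exchanging the roles of targets and empty cells proves the symmetric statement. ∎

### D. Counting the Probes

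Let $\mathcal G$ be a set of at most $2/\varepsilon$ integers in $[0,T_0]$ that contains $0$ and $T_0$ and has gaps at most $\varepsilon T_0+1$. By (8) and a union bound, we can fix an outcome with the following properties:

- $\tau\le T_0$, and (11) holds.
- The conclusions of Lemma 8 hold for every class and all $s\in\mathcal G$, with $t=T_0-s$.
- In each class, the averages of $\zeta_i$ over the targets and over the empty cells are at most a constant $C_0$.

For this outcome, let $u$ be the point of $[0,1]$ nearest to $1-U^f/\ell$. By (11),

$$Z_k^g\le Ce^{-A_k}\ \text{ unless }U^f>\ell,\qquad Z_k^f\le Ce^{-B_k}\ \text{ unless }U^f<0.\tag{14}$$

Let $P_k^f(t)$ and $P_k^g(t)$ be the total numbers of probes of the empty cells and of the targets in class $k$ by time $t$. Call a pair $(\alpha,\beta)$ *covered* in class $k$ if $N_k(\alpha,\beta)\lesssim T_0$ and, for all $s\in\mathcal G$ and $t=T_0-s$,

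$$\begin{aligned}E_k\,x_k((1+c\varepsilon)s;\alpha,\beta)/D_k^f&\le(1+c\varepsilon)P_k^f(t)+CM,\\ L_k\,y_k((1+c\varepsilon)s;\alpha,\beta)/D_k^g&\le(1+c\varepsilon)P_k^g(t)+CM.\end{aligned}\tag{15}$$

By the Lipschitz property, adding a constant $C$ to the time argument is harmless. A pair that is componentwise below a covered pair is covered.

We claim that $(A_k,a_k)$ is covered whenever $L_k>0$ and the first bound in (14) holds. Likewise, $(b_k,B_k)$ is covered whenever $E_k>0$ and the second bound holds. Let $(\alpha,\beta)$ be the pair in question. Note that $\alpha\ge b_k\ge a_k$ and $\beta\ge a_k$. Let $C_1$ be a large constant. The following three cases are exhaustive.

*Case 1: $\alpha,\beta\ge C_1$.* By Lemma 8, (10) and (14), all but a fraction $\varepsilon$ of the cells of each status satisfy

$$R_i(s;\alpha-S_i(t)^+,\beta-S_i(t)^-)\le C_2(1+a_k),$$

where $C_2$ does not depend on $C_1$. Choose $C_1\ge C_0/\varepsilon^2$ so that $C_2(1+v)e^{-\varepsilon v}\le1/4$ for all $v\ge C_1$. Replacing $(\alpha,\beta)$ by $(1-\varepsilon)(\alpha,\beta)$ then brings $R_i$ down to at most $1/4$. By Lemma 4(b), these cells satisfy

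$$N_k\big((1-\varepsilon)\alpha-S_i(t)^+,\ (1-\varepsilon)\beta-S_i(t)^-\big)<\bar s:=e^{3\varepsilon}s+C.\tag{16}$$

Taking $t=0$ gives $N_k(\alpha,\beta)\lesssim T_0$.

A fraction at least $1-2\varepsilon$ of the empty cells satisfy both (16) and $\zeta_i\le\varepsilon C_1$. For these cells, (6) gives $S_i(t)^+\le\varepsilon\alpha$. Then (16), the definition of $x_k$ and (6) give

$$x_k\big(\bar s;(1-2\varepsilon)\alpha,(1-2\varepsilon)\beta\big)\le S_i(t)^-\le e^{2\varepsilon}D_k^fr_i(t)+\varepsilon C_1.$$

Use homogeneity and sum over these cells to obtain the first line of (15). The second line is symmetric.

*Case 2: the pair is $(A_k,a_k)$ with $a_k<C_1$, or $(b_k,B_k)$ with $b_k<C_1$.* These are symmetric, so we treat the first. The class has at most $e^{C_1}$ targets. Each of them therefore has $\zeta_i\le C$ and, by (14), $S_i(\tau)\ge A_k-C$. By (6),

$$e^{2\varepsilon}D_k^g\,(r_i(t)+s)\ge A_k-C.$$

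Lemma 1 gives $y_k(e^{3\varepsilon}s;A_k,a_k)\le e^{2\varepsilon}D_k^gr_i(t)+C$. With $t=0$, it also gives $N_k(A_k,a_k)\lesssim T_0$. Finally, $x_k\le a_k<C_1$.

*Case 3: the pair is $(b_k,\beta)$ with $a_k\le\beta\le C$.* Here $x_k\le C$ and $L_ky_k\le e^{a_k}b_k\le CM$. By Lemma 1 and (9), $N_k(b_k,\beta)\le e^\varepsilon b_k/D_k^g+C\lesssim T_0$. This case does not use (14).

This proves the claim. We now treat the pairs that it leaves out.

If one bound in (14) is unavailable, then $u\in\{0,1\}$ and the corresponding pair equals $(b_k,a_k)$. This pair lies below the other pair, whose bound is available. So it is covered if the class has both targets and empty cells. Otherwise $a_k\le C$ by (10), and Case 3 applies.

If $L_k=0$, the pair $(A_k,a_k)$ does not enter $\sigma$, and it satisfies (15) because $x_k\le a_k\le C$. If $E_k=0$, the pair $(b_k,B_k)$ does not enter $\sigma$, and it satisfies (15) because $y_k\le b_k\le C$.

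We conclude that $\sigma\lesssim T_0$ and that (15) holds for both pairs in every class. At most $Kt$ probes are made by time $t$, so

$$W((1+c\varepsilon)s)\le(1+c\varepsilon)K(T_0-s)+CM\qquad(s\in\mathcal G).$$

Given $s'\in[0,\sigma]$, take the largest $s\in\mathcal G$ with $(1+c\varepsilon)s\le s'$. If $s<T_0$, then $s'\le(1+c\varepsilon)(s+\varepsilon T_0+1)$. If $s=T_0$, then $W(s')\le CM$ and $s'\le\sigma\lesssim T_0$. In both cases $s'+W(s')/K\lesssim T_0$. Hence $T(\mathbf L,u)\lesssim T_0$, which proves Theorem 2. ∎

## Appendix D: Proof of Theorem 4

The proof of (4) applies to $\bar T$, using any composition with total $L$.

For the upper bound, the proof of Lemma 6 with $G=\emptyset$ bounds the expected duration of a round by $\lesssim\bar T$. As in Lemma 5, a round declares $\mathcal D$ with probability at least $1-\varepsilon$. A wrong declaration requires a positive empty cell or a negative target, and so has probability at most $4mJe^{-h}\delta\le\varepsilon\delta$. The total error probability is at most $2\varepsilon\delta$. Guessing at time zero with probability $(1-2\varepsilon)\delta$ gives the upper bound.

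For the lower bound, (9) holds with $\mathcal D^-=\emptyset$. Let $\mathbf L$ attain $\bar T$, and put

$$L_k'=\lfloor(1-\varepsilon)L_k+\varepsilon e^{a_k}/(2J)\rfloor.$$

This composition is spread, has total at most $L-2$, and has an empty cell in every class. It satisfies $\|\mathbf L'-\mathbf L\|_1\le2\varepsilon L$.

Consider any spread composition with total less than $L$. In Appendix C-B, change the status of one cell instead of exchanging two. The same count gives

$$\mathbf E_{\mathbf Q}\big[\mathbf 1\{\hat{\mathcal D}=\mathcal D\}Z_k^g\big]\le\frac{\delta}{E_k+1},\qquad\mathbf E_{\mathbf Q}\big[\mathbf 1\{\hat{\mathcal D}=\mathcal D\}Z_k^f\big]\le\frac\delta{L_k+1}.$$

So both bounds in (14) hold with the new $A_k$ and $B_k$, and the rest of Appendix C applies unchanged. For $\mathbf L'$, it gives $s+W_{\mathbf L'}(s)/K\lesssim T_0$ for all $s\le\sigma_{\mathbf L'}$.

For a class with $L_k'=0$, apply the same argument to $\mathbf L'$ with one target added to that class. This gives $N_k(A_k,a_k)\lesssim T_0$, so $\bar\sigma\lesssim T_0$. For $s>\sigma_{\mathbf L'}$, only the pairs $(A_k,a_k)$ of classes without targets contribute to $W_{\mathbf L'}(s)$, and they contribute at most $CM$. By (4) and (5), $\bar T\lesssim T_0$. ∎
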